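\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The strong circular maximal operator]
{A short proof of the sharp $L^p$--$L^q$ bounds for the strong circular
maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be the maximal average over axis-parallel ellipses with semiaxes
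in $[1,2]$. Lee, Lee, Lee, and Oh showed that, up to its boundary, the set
of $(1/p,1/q)$ for which $\M$ maps $L^p$ to $L^q$ is the triangle spanned
by $(0,0)$, $(2/7,1/7)$, and $(1/3,1/3)$. We give a short proof. The
estimate at $(2/7,1/7)$ comes from Schur's test and the fact that two such
ellipses cannot touch twice within one quadrant of normal directions. It
needs no spacetime estimate, Sobolev embedding, or square function, and no
separate treatment of the coordinate axes. We also recover the theorem of
the same authors on translated circles, whose diagonal case we obtain by
random slicing.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Write $\sigma$ for the rotation invariant probability measure on
$\mathbb S^1$. The average of a function on $\R^2$ over the axis-parallel
ellipse with center $x$ and semiaxes $t,s>0$ is
\[
 \A_{t,s}f(x)=\int_{\mathbb S^1}f(x_1-ty_1,x_2-sy_2)\,d\sigma(y).
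\]

\subsection{The strong circular maximal operator}
Let $\I=[1,2]$. Given $c=(c_1,c_2)\in\R^2$, set
\[
 \A^c_{t,s}f(x)=\A_{t,s}f\bigl(x-(tc_1,sc_2)\bigr),\qquad
 \M^cf=\sup_{(t,s)\in\I^2}|\A^c_{t,s}f|.
\]
The strong circular maximal operator is $\M=\M^0$.

Restricting to $t=s$ and $c=0$ gives the local version of Bourgain's
circular maximal operator~\cite{Bourgain}. Its $L^p$--$L^q$ region is the
triangle spanned by $(0,0)$, $(2/5,1/5)$, and $(1/2,1/2)$, by work of
Schlag~\cite{Schlag} and Schlag--Sogge~\cite{SS}; the boundary was settled
in~\cite{Lee,LZ}. For $\M$, Lee--Lee--Oh~\cite{LLO} obtained $L^p$ bounds
for $p>4$ from a two-parameter local smoothing estimate. The optimal range
$p>3$ requires in addition the incidence theorem of
Pramanik--Yang--Zahl~\cite{PYZ}; see Chen--Guo--Yang~\cite{CGY}
and~\cite[Appendix A]{CCGSYZ}. The off-diagonal problem was solved by
J.~B.~Lee, S.~Lee, S.~Lee, and J.~Oh~\cite{LLLO}. The three theorems below
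are theirs, and our purpose is to give simpler proofs.

\subsection{The centered case}
Let
\[
 \Delta=\conv\bigl\{(0,0),(\tfrac27,\tfrac17),(\tfrac13,\tfrac13)\bigr\}.
\]

\begin{theorem}\label{thm:main}
The operator $\M$ is bounded from $L^p(\R^2)$ to $L^q(\R^2)$ when
$(1/p,1/q)\in\operatorname{int}\Delta$ and when $3<p=q\le\infty$. For
$1\le p,q\le\infty$, even a weak type $(p,q)$ bound on nonnegative
functions in $C_c^\infty$ forces $(1/p,1/q)\in\Delta$ and $p>3$.
\end{theorem}

The main point is an estimate at the off-diagonal vertex. Write
$\M^c_\lambda f=\M^c(P_\lambda f)$, where $P_\lambda$ is the
Littlewood--Paley projection fixed in Section~\ref{sec:reduction}.

\begin{theorem}\label{thm:frequency}
For $\varepsilon>0$, $c\in\R^2$, and dyadic $\lambda\ge2$,
\[
 \|\M^0_\lambda f\|_7\lesssim_\varepsilon\lambda^\varepsilon\|f\|_{7/2},
 \qquad
 \|\M^c_\lambda f\|_8\lesssim_{c,\varepsilon}\lambda^\varepsilon\|f\|_4.
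\]
\end{theorem}

\subsection{The translated case}
For $c\ne0$ the relevant triangle is
\[
 \Delta^\ast=\conv\bigl\{(0,0),(\tfrac14,\tfrac18),
 (\tfrac13,\tfrac13)\bigr\}.
\]

\begin{theorem}\label{thm:translated}
For each $c\ne0$, Theorem~\ref{thm:main} holds with $\M^c$ and
$\Delta^\ast$ in place of $\M$ and $\Delta$.
\end{theorem}

We treat all $c$ together. In the proof of the upper bounds, the cases
$c=0$ and $c\ne0$ differ only in the last step of Lemma~\ref{lem:area}.

\subsection{Strategy of the proof}
We keep the outline of~\cite{LLLO}. Theorem~\ref{thm:frequency} is
interpolated with frequency decay on the diagonal, and it is itself reduced
to products of two pieces whose frequencies lie in sectors of width and
separation about $\delta$. When $c=0$, such a product loses $\delta^{-3/2}$
on $L^2$ and gains $\delta^2$ on $L^\infty$, so it is bounded on $L^{7/2}$.

\subsubsection*{The bilinear estimate}
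The difficulty is the $L^2$ bound. In~\cite[Sections 4 and 5]{LLLO} it is
derived, by a Sobolev inequality in adapted parameter coordinates, from an
oscillatory integral estimate on $\R^4$. That estimate in turn needs three
changes of variables, the analysis of a degenerating mixed Hessian, and a
uniform version of H\"ormander's theorem.

We instead choose one ellipse for each $x$ and apply the $TT^*$ method
directly to the product. The resulting kernel has one factor for each
sector, and a factor is small unless the ellipses chosen at $x$ and $y$
nearly touch, with common normal in that sector. Two distinct ellipses
cannot touch in both sectors. The reason is that the power $-2/3$ of the
radius of curvature is an affine function of $\sin^2\theta$, where $\theta$
is the normal angle, so the difference of two radii changes sign at most
once in a quadrant. One integration by parts makes this quantitative
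(Lemma~\ref{lem:tangency}), and Schur's test finishes the proof.

\subsubsection*{The remaining steps}
We sum over the sectors before interpolating, so Plancherel's theorem takes
the place of C\'ordoba's square function estimate. The thinnest sectors are
handled by H\"older's inequality. On the diagonal, the incidence theorem is
applied to three-parameter slices of the family of ellipses. The two fixed
slicings of~\cite{CGY} can degenerate simultaneously when $|c|\ge1$, which
leads to the case analysis of~\cite[Section 7]{LLLO}. We slice in a random
direction, and no degenerate case arises.

\subsection{Related results and methods}
Apart from textbook facts, we use two results,
\cite[Theorem 1.7]{PYZ} and~\cite[Proposition 2.3]{LLO}. They are stated in
Section~\ref{sec:diagonal}. As in~\cite{LLLO}, they serve only for the
diagonal decay; the proof of Theorem~\ref{thm:frequency} uses neither. No
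result of~\cite{LLLO} is assumed, but the examples in
Section~\ref{sec:necessary} are condensed versions of those given there.

Applying $TT^*$ to a linearized maximal operator is the classical method of
Kolmogorov, Seliverstov, and Plessner. Almost orthogonality of circles that
are far from tangent goes back to Bourgain~\cite{Bourgain}; see
also~\cite{GH}. Chen~\cite{Chen} used a linear $TT^*$ argument for
axis-parallel ellipsoids in higher dimensions. Our reduction to separated
sectors is a form of the argument of Bourgain--Guth~\cite{BG} and
Ham--Lee~\cite{HL}, arranged like Wolff's two-ends
reduction~\cite{Wolff}. The sign argument in Lemma~\ref{lem:tangency} is
familiar from proofs of the four-vertex theorem, and the random slicing is
a discrete form of the proof of Marstrand's slicing
theorem~\cite[Chapter 10]{Mattila}.

\subsubsection*{Organization}
Section~\ref{sec:reduction} reduces the upper bounds to
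Theorem~\ref{thm:frequency} and the diagonal decay.
Theorem~\ref{thm:frequency} is proved in Sections~\ref{sec:angular}
and~\ref{sec:bilinear}. Section~\ref{sec:necessary} gives the examples, and
Section~\ref{sec:diagonal} proves the diagonal decay.

\subsubsection*{Notation}
The vector $c$ is fixed, and we put
\[
 k=\begin{cases}3,&c=0,\\4,&c\ne0,\end{cases}
 \qquad p_c=\frac{k+4}2.
\]
Thus the off-diagonal vertex is $(1/p_c,1/(2p_c))$. We write $Q=[0,1]^2$,
$e(\theta)=(\cos\theta,\sin\theta)$, and
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For an arc $I$, the
concentric arc of length $n|I|$ is $nI$. Implicit constants may depend on
$c$, on $\varepsilon$, on the exponents, and on the order of a derivative.
They never depend on the frequency, the angular scale, or the choice of
ellipses. As usual, it is enough to prove the upper bounds for Schwartz
functions.

\section{Frequency reduction}\label{sec:reduction}

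Fix a real $\psi\in C_c^\infty((1/2,2))$ with
$\sum_{j\in\mathbb Z}\psi(2^{-j}r)=1$ for $r>0$. For dyadic $\lambda\ge2$
let $P_\lambda$ have symbol $\psi(|\xi|/\lambda)$, and let
$P_{\le1}=\mathrm{Id}-\sum_{\lambda\ge2}P_\lambda$.

\subsection{Diagonal frequency decay}
For $c=0$ the next lemma is known from~\cite[Section 3]{CGY}. A proof for
all $c$ is given in Section~\ref{sec:diagonal}.

\begin{lemma}\label{lem:diagonal}
If $3<r<\infty$, then
$\|\M^c_\lambda f\|_r\lesssim\lambda^{-\kappa}\|f\|_r$ for some
$\kappa=\kappa(r)>0$.
\end{lemma}

\subsection{Linearization and localization}\label{sec:local}
We shall use two standard reductions. First, $\A^c_{t,s}P_\lambda f(x)$ is
continuous in $(x,t,s)$. To bound $\M^c_\lambda$ it is therefore enough to
bound the linear operators $f\mapsto\A^c_{t(x),s(x)}P_\lambda f(x)$,
uniformly over measurable functions $t(x),s(x)$ with values in $\I$.

Second, if $p\le q$ and $B\ge\lambda^{-1}$, then
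$\|\M^c_\lambda f\|_{L^q(Q)}\le B\|f\|_p$ for all $f$ implies
$\|\M^c_\lambda f\|_q\lesssim B\|f\|_p$. Indeed, outside a fixed disc the
kernel of $\A^c_{t,s}P_\lambda$ is $O(\lambda^{-1}|y|^{-3})$. Hence, on
each unit lattice square $Q'$,
\[
 \M^c_\lambda f\le\M^c_\lambda(f\mathbf1_{CQ'})
   +C\lambda^{-1}|f|*(1+|\cdot|)^{-3}.
\]
The first terms are summed using translation invariance and
$\ell^p\subset\ell^q$, and Young's inequality bounds the second.

\subsection{Proof of the sufficiency parts of Theorems~\ref{thm:main}
and~\ref{thm:translated}}
An interior point $(1/p,1/q)$ of the triangle lies on the open segment from
$(1/p_c,1/(2p_c))$ to some $(1/r,1/r)$ with $3<r<\infty$. Apply the
Riesz--Thorin theorem to the linearized operators, using
Lemma~\ref{lem:diagonal} and Theorem~\ref{thm:frequency} with small
$\varepsilon$. This gives
$\|\M^c_\lambda f\|_q\lesssim\lambda^{-\kappa'}\|f\|_p$ for some
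$\kappa'>0$. For $3<p=q<\infty$ this bound is Lemma~\ref{lem:diagonal}
itself. Now sum over $\lambda$, and apply Young's inequality to
$\M^cP_{\le1}f\lesssim|f|*(1+|\cdot|)^{-3}$. The case $p=q=\infty$ is
trivial.\qed

\section{Angular decomposition and proof of
Theorem~\ref{thm:frequency}}\label{sec:angular}

\subsection{Fourier representation of the averages}
Recall from~\cite[Chapter VIII]{Stein} that
$\widehat\sigma(\xi)=2\operatorname{Re}\{e^{i|\xi|}m(|\xi|)\}$ for
$|\xi|\ge1$, where $|m^{(n)}(r)|\lesssim r^{-1/2-n}$. Put
\[
 \Phi_{t,s}(\xi)=|(t\xi_1,s\xi_2)|,\qquad
 H_{t,s}(\theta)=\Phi_{t,s}(e(\theta)),\qquad z=x-(tc_1,sc_2).
\]
For real $f$ we then have
$\A^c_{t,s}P_\lambda f(x)=2\operatorname{Re}\mathcal Tf(x,t,s)$, with
\begin{equation}\label{eq:branch}
 \mathcal Tf(x,t,s)=\lambda^{-1/2}\int e^{i(z\cdot\xi+\Phi_{t,s}(\xi))}
   a_{t,s}(\xi/\lambda)\widehat f(\xi)\,d\xi.
\end{equation}
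The amplitude
$a_{t,s}(\zeta)=(2\pi)^{-2}\lambda^{1/2}m(\lambda\Phi_{t,s}(\zeta))
\psi(|\zeta|)$ and its derivatives in $(t,s,\zeta)$ are bounded uniformly
in $\lambda$.

In this section and the next, fix measurable functions $t,s\colon Q\to\I$
and set $Tf(x)=\mathcal Tf(x,t(x),s(x))$. The phase of $T$ is
$|\xi|h_x(\arg\xi)$, where
\begin{equation}\label{eq:support}
 \begin{aligned}
 h_x(\theta)&=z(x)\cdot e(\theta)+H_{t(x),s(x)}(\theta),\\
 z(x)&=x-(t(x)c_1,s(x)c_2).
 \end{aligned}
\end{equation}
This is the support function of the ellipse chosen at $x$. By
Section~\ref{sec:local}, it suffices to prove
\begin{equation}\label{eq:goal}
 \|Tf\|_{L^{2p_c}(Q)}\lesssim\lambda^{2\varepsilon}\|f\|_{p_c},
 \qquad0<\varepsilon<1.
\end{equation}
(For $c=0$, the $L^4$--$L^8$ bound then follows by interpolation with
$L^\infty$.)

\subsection{Angular localization and the main estimates}
Fix an integer $K\ge14^{1/\varepsilon}$; constants may depend on $K$. Let
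$\delta_j=\frac\pi2K^{-j}$, and let $\mathcal I_j$ consist of the arcs
$[n\delta_j,(n+1)\delta_j]$ of $\R/2\pi\mathbb Z$. Thus $\mathcal I_0$
consists of the four quadrants, and each arc of $\mathcal I_{j-1}$ has $K$
children in $\mathcal I_j$. Let $L\ge1$ be the first index with
$\delta_L\le\lambda^{-1/2}$. Then $\delta_L\sim\lambda^{-1/2}$ and
$L\lesssim\log\lambda$.

Take a smooth nonnegative partition of unity $\{\chi_J\}_{J\in\mathcal I_L}$
with $\supp\chi_J\subset2J$ and $|\chi_J^{(n)}|\lesssim\delta_L^{-n}$. For
$I\in\mathcal I_j$, $0\le j\le L$, define
\[
 \chi_I=\sum_{J\in\mathcal I_L,\ J\subset I}\chi_J,\qquad
 \widehat{f_I}(\xi)=\chi_I(\arg\xi)\widehat f(\xi),\qquad T_If=Tf_I.
\]
Then $\supp\chi_I\subset2I$, and for $j<L$ the operator $T_I$ is the sum of
the operators attached to the children of $I$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
 \sum_{I\in\mathcal I_j}\|f_I\|_2^2\le\|f\|_2^2.
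\end{equation}
For $1\le j\le L$, let $\mathcal P_j$ be the set of pairs
$(I,I')\in\mathcal I_j^2$ such that $3I$ and $3I'$ lie in a common arc of
$\mathcal I_{j-1}$ and $\dist(3I,3I')\ge\delta_j$.

\begin{proposition}[Separated arcs]\label{prop:bilinear}
For $(I,I')\in\mathcal P_j$,
\[
 \|T_If\,T_{I'}g\|_{L^2(Q)}\lesssim\delta_j^{-k/2}\|f_I\|_2\|g_{I'}\|_2.
\]
\end{proposition}

This is proved in Section~\ref{sec:bilinear}. We also need the usual kernel
bound for sectors of width $\lambda^{-1/2}$, as in~\cite{SSS}.

\begin{lemma}\label{lem:kernel}
If $J\in\mathcal I_L$ and $p\ge3$, then
$\|T_Jf\|_{L^\infty(Q)}\lesssim\|f\|_p$. If $I\in\mathcal I_j$ and
$0\le j\le L$, then
$\|T_If\|_{L^\infty(Q)}\lesssim\delta_j\|f\|_\infty$.
\end{lemma}

\begin{proof}
Fix $x$, write $\Phi=\Phi_{t(x),s(x)}$, and let $\theta$ be the midpoint of
$J$. Substitute
$\xi=\Lambda u:=\lambda(u_1e(\theta)+\delta_Lu_2e'(\theta))$. On the
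support of the symbol of $T_J$ we have $u_1\sim1$ and $|u_2|\lesssim1$. By
homogeneity,
\[
 \Phi(\xi)=\nabla\Phi(e(\theta))\cdot\xi+\lambda u_1G(\delta_Lu_2/u_1),
\]
where $G$ is smooth and $G(0)=G'(0)=0$. As $\lambda\delta_L^2\le1$, the
last term has bounded derivatives in $u$, and so does the amplitude. Hence
$T_Jf(x)$ is the integral of $f$ against a translate of
$\lambda^{-1/2}|\det\Lambda|\,\Psi(\Lambda^{\mathsf T}y)$, where $\Psi$ has
bounded Schwartz seminorms. Since $|\det\Lambda|\le\lambda^{3/2}$,
H\"older's inequality gives
\[
 |T_Jf(x)|\lesssim\lambda^{-\frac12+\frac3{2p}}\|f\|_p.
\]
This proves the first claim. For the second, take $p=\infty$ and sum over
the $O(\lambda^{1/2}\delta_j)$ arcs $J\subset I$.
\end{proof}

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:pointwise}
At every point of $Q$,
\[
 |Tf|\lesssim\lambda^\varepsilon\Bigl(\max_{J\in\mathcal I_L}|T_Jf|
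   +\sum_{j=1}^L\max_{(I,I')\in\mathcal P_j}|T_If\,T_{I'}f|^{1/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix the point, and choose $J\in\mathcal I_0\cup\dots\cup\mathcal I_L$
maximizing $|J|^{-\varepsilon}|T_Jf|$. Comparison with the four quadrants
gives $|Tf|\lesssim\lambda^\varepsilon|T_Jf|$. We may therefore assume that
$T_Jf\ne0$ and $J\in\mathcal I_{j-1}$ with $j\le L$.

Call a child $I$ of $J$ large if $|T_If|\ge|T_Jf|/(2K)$. The other children
contribute at most $|T_Jf|/2$ in total. By maximality, every child
satisfies $|T_If|\le K^{-\varepsilon}|T_Jf|\le|T_Jf|/14$. So there are at
least seven large children. List them in order, and let $I,I'$ be the
second and the sixth. Neither is the first or last child of $J$, and at
least three children lie between them. Thus $(I,I')\in\mathcal P_j$, and
$|T_Jf|\le2K|T_If\,T_{I'}f|^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frequency}}
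Regard
\[
 \mathcal B_j(f,g)=(T_If\,T_{I'}g)_{(I,I')\in\mathcal P_j}
\]
as a function on $Q\times\mathcal P_j$, with counting measure on the second
factor. Proposition~\ref{prop:bilinear} with \eqref{eq:plancherel}, and
Lemma~\ref{lem:kernel}, give
\[
 \|\mathcal B_j(f,g)\|_2\lesssim\delta_j^{-k/2}\|f\|_2\|g\|_2,\qquad
 \|\mathcal B_j(f,g)\|_\infty\lesssim\delta_j^2\|f\|_\infty\|g\|_\infty.
\]
By the bilinear Riesz--Thorin theorem, $\mathcal B_j$ maps $L^p\times L^p$
to $L^p$ with norm $O(\delta_j^{2-(k+4)/p})$ for $2\le p\le\infty$. The
exponent vanishes at $p=p_c$, and therefore
\[
 \Bigl\|\max_{(I,I')\in\mathcal P_j}|T_If\,T_{I'}f|^{1/2}
 \Bigr\|_{L^{2p_c}(Q)}
 \le\|\mathcal B_j(f,f)\|_{p_c}^{1/2}\lesssim\|f\|_{p_c}.
\]
Since $p_c\ge3$, Lemma~\ref{lem:kernel} also gives
$\max_{J\in\mathcal I_L}|T_Jf|\lesssim\|f\|_{p_c}$ on $Q$. Now
\eqref{eq:goal} follows from Lemma~\ref{lem:pointwise} and
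$L\lesssim\log\lambda$.\qed

\section{A bilinear \texorpdfstring{$L^2$}{L2} estimate}\label{sec:bilinear}

We prove Proposition~\ref{prop:bilinear}. Fix $(I,I')\in\mathcal P_j$ and
write $\delta=\delta_j$. Let $J$ be the common parent of $I$ and $I'$, let
$\theta_0$ be its midpoint, and put $b=|\sin2\theta_0|$. Since $J$ has
length $K\delta$ and lies in one quadrant, $\sin^2\theta$ is monotone on
$J$, and
\begin{equation}\label{eq:axes}
 \min\{|\cos\theta_0|,|\sin\theta_0|,b\}\gtrsim\delta,\qquad
 |\sin2\theta|\lesssim b\quad(\theta\in J).
\end{equation}
Moreover, for $\theta,\theta'\in J$ with $|\theta-\theta'|\ge\delta/4$,
\begin{equation}\label{eq:increment}
 |\sin^2\theta-\sin^2\theta'|
 =|\sin(\theta-\theta')|\,|\sin(\theta+\theta')|\gtrsim b\delta.
\end{equation}
Indeed, $(\theta+\theta')/2$ is at least $\delta/8$ away from the axes, so
$|\sin(\theta+\theta')|\gtrsim\delta$. Consequently
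$b\le|\sin(\theta+\theta')|+K\delta\lesssim|\sin(\theta+\theta')|$.

\subsection{Double tangency}
Differentiating \eqref{eq:support} twice gives the radius of curvature
$h_x+h_x''=t^2s^2H_{t,s}^{-3}$, where $t=t(x)$ and $s=s(x)$. Therefore
\[
 \ell_x:=(h_x+h_x'')^{-2/3}
 =\frac{t^2\cos^2\theta+s^2\sin^2\theta}{(ts)^{4/3}}
 =\alpha_x+\beta_x(\sin^2\theta-\sin^2\theta_0)
\]
for suitable numbers $\alpha_x,\beta_x$, and $\ell_x\sim1$. The semiaxes
are recovered from $t^{-2}=\ell_x(0)\ell_x(\pi/2)^2$ and
$s^{-2}=\ell_x(0)^2\ell_x(\pi/2)$. Hence
\begin{equation}\label{eq:semiaxes}
 |t(x)-t(y)|+|s(x)-s(y)|\lesssim|\alpha_x-\alpha_y|+|\beta_x-\beta_y|.
\end{equation}
For $x,y\in Q$, put $h=h_x-h_y$ and
\[
 D(x,y)=\max\Bigl\{\min_{3I}\,(|h|+\delta|h'|),\
                   \min_{3I'}\,(|h|+\delta|h'|)\Bigr\}.
\]
This quantity is small when the two ellipses nearly touch twice, with
normals in $3I$ and in $3I'$. We show that they are then close along all of
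$J$.

\begin{lemma}\label{lem:tangency}
With $D=D(x,y)$, we have
\begin{gather}
 \delta^2|\alpha_x-\alpha_y|+b\delta^3|\beta_x-\beta_y|\lesssim D,
 \label{eq:coefficients}\\
 \delta^n|h^{(n)}(\theta)|\lesssim D\qquad(\theta\in J,\ n\ge0).
 \label{eq:derivatives}
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell=\ell_x-\ell_y$ and $\beta=\beta_x-\beta_y$. Then
\begin{equation}\label{eq:ode}
 h+h''=\ell_x^{-3/2}-\ell_y^{-3/2}=-\omega\ell,\qquad
 \omega=\frac32\int_0^1(\ell_y+\tau\ell)^{-5/2}\,d\tau.
\end{equation}
Here $\omega\sim1$, and $\omega$ has bounded derivatives. Choose
$\theta_1<\theta_2$ in $J$, one from each of $3I$ and $3I'$, at which
$|h|+\delta|h'|\le D$. Note that $\delta\le\theta_2-\theta_1\le K\delta$.

Let $\theta_*$ be a zero of $\ell$ in $[\theta_1,\theta_2]$ if there is
one. Otherwise let it be an endpoint at which $|\ell|$ is least. Since
$\ell$ is monotone on $J$, in either case
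$\ell(\theta)\sin(\theta-\theta_*)$ does not change sign on
$[\theta_1,\theta_2]$, and on this interval
\[
 |\ell(\theta)|=|\ell(\theta_*)|+|\beta|\,|\sin^2\theta-\sin^2\theta_*|.
\]
Put $N=|\ell(\theta_*)|+b\delta|\beta|$. By \eqref{eq:increment},
$|\ell(\theta)\sin(\theta-\theta_*)|\gtrsim\delta N$ on the part of
$[\theta_1,\theta_2]$ where $|\theta-\theta_*|\ge\delta/4$, and this part
has length at least $\delta/2$. It follows that
\begin{align*}
 \delta^2N&\lesssim\Bigl|\int_{\theta_1}^{\theta_2}
      (h+h'')(\theta)\sin(\theta-\theta_*)\,d\theta\Bigr|\\
 &=\Bigl|\Bigl[h'(\theta)\sin(\theta-\theta_*)
      -h(\theta)\cos(\theta-\theta_*)\Bigr]_{\theta_1}^{\theta_2}\Bigr|
 \lesssim D.
\end{align*}
Since $\ell'=\beta\sin2\theta$, \eqref{eq:axes} now gives
\begin{equation}\label{eq:ell}
 \delta^n|\ell^{(n)}|\lesssim N\lesssim\delta^{-2}D
 \quad\text{on }J\qquad(n\ge0).
\end{equation}
As $\alpha_x-\alpha_y=\ell(\theta_0)$ and $b\delta|\beta|\le N$, we obtain
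\eqref{eq:coefficients}. Solving \eqref{eq:ode},
\[
 h(\theta)=h(\theta_1)\cos(\theta-\theta_1)
 +h'(\theta_1)\sin(\theta-\theta_1)
 -\int_{\theta_1}^\theta\sin(\theta-v)(\omega\ell)(v)\,dv.
\]
With \eqref{eq:ell}, this proves \eqref{eq:derivatives} for $n=0,1$. The
other cases follow by induction from
$h^{(n+2)}=-h^{(n)}-(\omega\ell)^{(n)}$.
\end{proof}

\subsection{Counting nearby ellipses}

\begin{lemma}\label{lem:area}
For $x\in Q$ and $R>0$,
\[
 |\{y\in Q:D(x,y)\le R\}|\lesssim R^2\delta^{-k-2}.
\]
\end{lemma}

\begin{proof}
Put $r=R\delta^{-2}$. By \eqref{eq:coefficients}, every $y$ in the set
satisfies $|\alpha_y-\alpha_x|\lesssim r$ and
$|\beta_y-\beta_x|\lesssim r/(b\delta)$. Split the set into
$O(1/(b\delta))$ classes, on each of which $\beta_y$ varies by at most $r$.
By \eqref{eq:semiaxes}, $t=t(y)$ and $s=s(y)$ vary by $O(r)$ on a class.

The point with outer normal $e(\theta_0)$ on the ellipse chosen at $y$ is
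\[
 h_y(\theta_0)e(\theta_0)+h_y'(\theta_0)e'(\theta_0)
 =z(y)+\frac{(t^2\cos\theta_0,\ s^2\sin\theta_0)}{H_{t,s}(\theta_0)}.
\]
By \eqref{eq:derivatives}, it is within $O(r\delta)$ of the corresponding
point for $x$. The functions $t^2/H_{t,s}(\theta_0)$ and
$s^2/H_{t,s}(\theta_0)$ are Lipschitz in $(t,s)$. In view of
\eqref{eq:axes}, the two coordinates of $z(y)$ therefore vary on a class by
$O(r|\cos\theta_0|)$ and $O(r|\sin\theta_0|)$, respectively.

If $c=0$, then $y=z(y)$. Each class has area $O(br^2)$, and the total is
$O(r^2/\delta)=O(R^2\delta^{-5})$. If $c\ne0$, then $y=z(y)+(tc_1,sc_2)$
varies by $O(r)$ on a class. The total is then
$O(r^2/(b\delta))=O(R^2\delta^{-6})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bilinear}}
Choose a real cutoff $\widetilde\chi_I$ that is supported in $3I$, equals
one on $2I$, and has $n$th derivative $O(\delta^{-n})$. Then
$T_If(x)=\int\varphi_{x,I}\widehat{f_I}$, where
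\[
 \varphi_{x,I}(\xi)=\lambda^{-1/2}e^{i|\xi|h_x(\arg\xi)}
   a_{t(x),s(x)}(\xi/\lambda)\widetilde\chi_I(\arg\xi).
\]
Define $\varphi_{x,I'}$ in the same way. The product $T_If\,T_{I'}g$ is the
image of $\widehat{f_I}\otimes\widehat{g_{I'}}$ under
\[
 SF(x)=\iint\varphi_{x,I}(\xi)\varphi_{x,I'}(\eta)F(\xi,\eta)\,d\xi\,d\eta.
\]
It thus suffices to show that $SS^*$ has norm $O(\delta^{-k})$ on $L^2(Q)$.

The kernel of $SS^*$ is $\mathcal K_I\mathcal K_{I'}$, where
$\mathcal K_I(x,y)=\int\varphi_{x,I}\overline{\varphi_{y,I}}$. Let
$\theta_I$ be the midpoint of $I$. The substitution
$\xi=\lambda re(\theta_I+\delta u)$ gives
\[
 \mathcal K_I(x,y)=\lambda\delta\iint
   e^{i\lambda rh(\theta_I+\delta u)}a_{x,y}(r,u)\,dr\,du,
\]
with an amplitude that is supported in
$[\frac12,2]\times[-\frac32,\frac32]$ and has bounded derivatives. In
particular, $|\mathcal K_I|\lesssim\lambda\delta$, and likewise
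$|\mathcal K_{I'}|\lesssim\lambda\delta$.

Suppose that $D=D(x,y)>0$. By definition, $|h|+\delta|h'|\ge D$ throughout
one of $3I$ and $3I'$, say $3I$. The gradient of
$D^{-1}rh(\theta_I+\delta u)$ in $(r,u)$ is $D^{-1}(h,r\delta h')$, so its
length is bounded below on the support of the amplitude. All derivatives of
this function are bounded there, by \eqref{eq:derivatives}. Three
integrations by parts give
$|\mathcal K_I|\lesssim\lambda\delta(\lambda D)^{-3}$. In all cases, then,
\[
 |\mathcal K_I\mathcal K_{I'}|(x,y)
 \lesssim(\lambda\delta)^2\bigl(1+\lambda D(x,y)\bigr)^{-3}.
\]
Lemma~\ref{lem:area} with $R=2^n/\lambda$ now yields
\[
 \int_Q|\mathcal K_I\mathcal K_{I'}|(x,y)\,dy
 \lesssim(\lambda\delta)^2\sum_{n\ge0}2^{-3n}(2^n/\lambda)^2\delta^{-k-2}
 \lesssim\delta^{-k}.
\]
The kernel is Hermitian, so Schur's test completes the proof.\qed

\section{Necessary conditions}\label{sec:necessary}

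Suppose that $\|\M^cf\|_{L^{q,\infty}}\lesssim\|f\|_p$ for nonnegative
$f\in C_c^\infty$, where $L^{\infty,\infty}=L^\infty$. By monotone
convergence the bound extends to nonnegative lower semicontinuous $f$, and
in particular to indicators of open sets. Reflecting and interchanging the
coordinates, we may assume that $c_1,c_2\le0$, and that $c_1<0$ if $c\ne0$.
Let $E_{x,t,s}$ be the ellipse over which $\A^c_{t,s}f(x)$ averages. Its
center is $x-(tc_1,sc_2)$, and the averaging measure is comparable to
arclength. Below, $\eta>0$ tends to zero.

\subsubsection*{The conditions $1/q\le1/p\le2/q$}
Indicators of large discs give $1/q\le1/p$. If $f$ is the indicator of the
open $\eta$-neighborhood of $E_{0,1,1}$, then $\M^cf(x)=1$ for $|x|<\eta$.
Thus $\eta^{2/q}\lesssim\eta^{1/p}$, and $1/p\le2/q$.

\subsubsection*{The condition $4/p\le1+1/q$}
Choose
\[
 x(t,s)=(tc_1,sc_2)-\frac{(t^2,s^2)}{\sqrt{t^2+s^2}},
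\]
so that $E_{x(t,s),t,s}$ passes through the origin with outer normal
$e(\pi/4)$. At $t=s$ the differential of $-x(t,s)$ is
\[
 \frac1{2\sqrt2}\begin{pmatrix}3&-1\\-1&3\end{pmatrix}-\diag(c_1,c_2),
\]
which is positive definite. Hence $(t,s)\mapsto x(t,s)$ is bi-Lipschitz on
a small square $\Pi\subset\I^2$ centered at $(\frac32,\frac32)$. Take
orthonormal coordinates $(u,v)$ with the $v$-axis along $-e(\pi/4)$. For a
fixed small $u_0<1/2$ and all $(t,s)\in\Pi$, the ellipse contains a graph
\begin{equation}\label{eq:graph}
 v=\tfrac12\kappa(t,s)u^2+O(|u|^3),\qquad|u|<u_0.
\end{equation}
The curvature $\kappa$ equals $2/3$ at the center of $\Pi$. It is smooth,
positive, and homogeneous of degree $-1$, so $\nabla\kappa\ne0$. Therefore
$|\kappa-2/3|<\eta$ on a part of $\Pi$ of area $\gtrsim\eta$. Let $f$ be
the indicator of $\{|u|<\eta,\ |v-u^2/3|<C\eta^3\}$, with $C$ large. By
\eqref{eq:graph}, $\M^cf\gtrsim\eta$ on a set of area $\gtrsim\eta$. Hence
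$\eta^{1+1/q}\lesssim\eta^{4/p}$, and $4/p\le1+1/q$. The three conditions
obtained so far define $\Delta$.

\subsubsection*{Failure of weak type for $p\le3$}
In the same coordinates, let $f=(u\log(1/u))^{-1}$ on the cusp
$\{0<u<u_0,\ |v|<Cu^2\}$, and $f=0$ elsewhere. Then
\[
 \|f\|_3^3=2C\int_0^{u_0}\frac{du}{u\log^3(1/u)}<\infty,
\]
so $f\in L^p$ for $1\le p\le3$. For large $C$, the cusp contains the half
$u>0$ of every graph \eqref{eq:graph}. Since
$\int_0^{u_0}(u\log(1/u))^{-1}du=\infty$, we have $\M^cf=\infty$ on
$x(\Pi)$, which has positive area. Thus $p>3$.

\subsubsection*{The condition $5/p\le1+2/q$ for $c\ne0$}
Now choose $x(t,s)=(tc_1,s(c_2-1))$, an invertible linear function of
$(t,s)$. The top of $E_{x(t,s),t,s}$ is at the origin, where the ellipse
has the form $y_2=-sy_1^2/(2t^2)+O(y_1^4)$. The inequality
$|s/t^2-2/3|<\eta^2$ holds on a part of $\I^2$ of area $\gtrsim\eta^2$. For
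the indicator $f$ of $\{|y_1|<\eta,\ |y_2+y_1^2/3|<C\eta^4\}$, we thus have
$\M^cf\gtrsim\eta$ on a set of area $\gtrsim\eta^2$. Hence
$\eta^{1+2/q}\lesssim\eta^{5/p}$. The resulting condition cuts $\Delta$
down to $\Delta^\ast$. This proves the necessity parts of
Theorems~\ref{thm:main} and~\ref{thm:translated}.

\section{Diagonal estimates}\label{sec:diagonal}

It remains to prove Lemma~\ref{lem:diagonal}. In this section $\delta$
denotes the thickness of a curve.

\subsection{The incidence and local smoothing estimates}
For a compact interval $V$ and $\phi\in C^2(V)$, write
$\mathcal J_u\phi=(\phi,\phi',\phi'')(u)$, and let $\phi^\delta$ be the
$\delta$-neighborhood of the graph of $\phi$.

\begin{theorem}[{\cite[Theorem 1.7 and Remark 1 following it]{PYZ}}]
\label{thm:PYZ}
Let $\mathcal F\subset C^2(V)$ be a finite set of functions of norm at most
$C_0$. Suppose that $\mathcal F$, as a metric space, has doubling constant
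at most $C_0$, and that
\[
 \|\phi-\widetilde\phi\|_{C^2(V)}
 \le C_0\inf_{u\in V}|\mathcal J_u\phi-\mathcal J_u\widetilde\phi|
 \qquad(\phi,\widetilde\phi\in\mathcal F).
\]
Let $\varepsilon>0$ and $0<\delta<\delta_0(C_0,V,\varepsilon)$. If every
ball of radius $r\ge\delta$ in $C^2(V)$ contains at most
$\delta^{-\varepsilon}r/\delta$ elements of $\mathcal F$, then
\[
 \Bigl\|\sum_{\phi\in\mathcal F}\mathbf1_{\phi^\delta}\Bigr\|_{3/2}
 \lesssim_{C_0,V}\delta^{-C\varepsilon}(\delta\,\#\mathcal F)^{2/3},
 \qquad C=C(C_0).
\]
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.3, $p=12$]{LLO}}]\label{thm:LLO}
Let $B\subset\R^2$ be a fixed disc and $\varepsilon>0$. If $\widehat g$ is
supported in $\{\lambda/2\le|\xi|\le2\lambda\}$, then
\[
 \Bigl\|\int e^{i(z\cdot\xi+\Phi_{t,s}(\xi))}\widehat g(\xi)\,d\xi
 \Bigr\|_{L^{12}_{z,t,s}(B\times\I^2)}
 \lesssim\lambda^{1/4+\varepsilon}\|g\|_{12}.
\]
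\end{theorem}

\subsection{Random slices}

\begin{proposition}\label{prop:weak}
For $\varepsilon>0$ and $\mu>0$,
\[
 |\{x\in Q:\M^c_\lambda f(x)>\mu\}|
 \lesssim\lambda^\varepsilon\mu^{-3}\|f\|_3^3.
\]
\end{proposition}

\begin{proof}
For bounded $\lambda$ this follows from
$\M^c_\lambda f\lesssim\|f\|_3$, so let $\delta=\lambda^{-1}$ be small. Put
$F=|f|*\lambda^2(1+\lambda|\cdot|)^{-3}$. Then $|P_\lambda f|\lesssim F$
and $\|F\|_3\lesssim\|f\|_3$, and $F(y)\sim F(y')$ whenever
$|y-y'|\le\delta$.

\subsubsection*{Step 1: an open set of good slicing directions}
Write $w=(x,t,s)\in\R^4$, and let $E_w$ be the ellipse defined in
Section~\ref{sec:necessary}. Fix $w_0\in Q\times\I^2$ and a point of
$E_{w_0}$. Near this point, and for $w$ near $w_0$, the ellipse $E_w$ is a
graph $\phi_w(u)$ over one of the coordinate axes, smooth in $(w,u)$. Let
the point correspond to $u=u_0$.

The map $w\mapsto\mathcal J_{u_0}\phi_w$ has rank three at $w_0$. Indeed,
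the two translations and the dilation about our point preserve the class of
axis-parallel ellipses. With $\phi=\phi_{w_0}$, they move
$\mathcal J_{u_0}\phi$ in the directions
\[
 (1,0,0),\qquad(\phi',\phi'',\phi''')(u_0),\qquad(0,0,\phi''(u_0)),
\]
which are independent because $\phi''(u_0)\ne0$. Let $v_0\in\R^4$ span the
kernel of the differential. Then
$w\mapsto(\mathcal J_{u_0}\phi_w,v_0\cdot w)$ has invertible differential
at $w_0$. By continuity there are a compact interval $V$ centered at $u_0$,
open balls $W$ and $U$ centered at $w_0$ and $v_0$, and $C_1\ge1$, such
that
\begin{equation}\label{eq:slice}
 |w-w'|\le C_1\bigl(|\mathcal J_u\phi_w-\mathcal J_u\phi_{w'}|
    +|v\cdot(w-w')|\bigr)
\end{equation}
for $u\in V$, $v\in U$, and $w,w'\in W$. By compactness, finitely many such
patches cover all the ellipses. So it is enough to bound the measure of
\[
 \Omega=\Bigl\{x\in Q:\int_VF(u,\phi_w(u))\,du>\mu
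   \text{ for some }w=(x,t,s)\in W\Bigr\}.
\]

\subsubsection*{Step 2: choice of the direction}
Take a maximal $\delta$-separated subset of $\Omega$, and choose one such
$w$ above each of its points. This gives a set $X\subset W$ with
$|\Omega|\lesssim\delta^2\#X$. For $w\in X$ and $v\in U$, put
\[
 N_v(w)=\sum_{\substack{w'\in X\setminus\{w\}\\|v\cdot(w-w')|\le\delta}}
   \frac\delta{|w-w'|}.
\]
If $v$ is uniformly distributed in $U$, a given $w'$ occurs in this sum
with probability $O(\delta/|w-w'|)$. The $x$-components of the points of
$X$ are $\delta$-separated in $Q$, so
\[
 \mathbb E\,N_v(w)\lesssim\sum_{w'\ne w}\frac{\delta^2}{|x-x'|^2}
 \lesssim\log\lambda.
\]
Sum over $w$ and apply Markov's inequality. We obtain $v\in U$ and
$X'\subset X$ such that $\#X'\ge\#X/2$ and $N_v\lesssim\log\lambda$ on
$X'$.

\subsubsection*{Step 3: the estimate on a slice}
Split $X'$ into $O(\delta^{-1})$ sets $X_n$, on each of which $v\cdot w$
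varies by at most $\delta/(2C_1)$. For distinct $w,w'\in X_n$ we have
$|w-w'|\ge\delta$, so the last term in \eqref{eq:slice} can be absorbed
into the left side. Hence
\[
 \inf_{u\in V}|\mathcal J_u\phi_w-\mathcal J_u\phi_{w'}|
 \sim\|\phi_w-\phi_{w'}\|_{C^2(V)}\sim|w-w'|.
\]
In particular $\{\phi_w:w\in X_n\}$ is uniformly bi-Lipschitz to a subset
of $\R^4$, and so has bounded doubling constant. For $r\ge\delta$, the
number of points of $X_n$ within distance $r$ of $w\in X_n$ is at most
$1+N_v(w)r/\delta\lesssim(\log\lambda)r/\delta$. Thus
Theorem~\ref{thm:PYZ} applies with an arbitrarily small loss, and
H\"older's inequality gives
\[
 \mu\delta\,\#X_n\lesssim\int F\sum_{w\in X_n}\mathbf1_{\phi_w^\delta}
 \lesssim\lambda^{\varepsilon/3}(\delta\,\#X_n)^{2/3}\|f\|_3.
\]
That is, $\delta\,\#X_n\lesssim\lambda^\varepsilon\mu^{-3}\|f\|_3^3$.
Summing over the $O(\delta^{-1})$ slices gives the same bound for
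$\delta^2\#X$, and hence for $|\Omega|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:diagonal}}
We first pass from Theorem~\ref{thm:LLO} to a maximal estimate, as
in~\cite[Section 2]{LLO}. For $n_1,n_2\in\{0,1\}$, the function
\[
 \lambda^{-n_1-n_2}\partial_t^{n_1}\partial_s^{n_2}\mathcal Tf(x,t,s)
\]
again has the form \eqref{eq:branch}, with an amplitude that has bounded
derivatives and vanishes unless $|\zeta|\in\supp\psi$. Let
$\widetilde\psi\in C_c^\infty((1/2,2))$ equal one on $\supp\psi$. A Fourier
series expresses this amplitude as
\[
 \sum_{\nu\in\mathbb Z^2}d_\nu(t,s)e^{i\nu\cdot\zeta}
 \widetilde\psi(|\zeta|),\qquad|d_\nu(t,s)|\lesssim(1+|\nu|)^{-3}.
\]
The multipliers $e^{i\nu\cdot\xi/\lambda}\widetilde\psi(|\xi|/\lambda)$ are
uniformly bounded on $L^{12}$. After the change of variables from $x$ to
$z$, Theorem~\ref{thm:LLO} therefore bounds each of the four functions in
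$L^{12}(Q\times\I^2)$ by $C\lambda^{-1/4+\varepsilon}\|f\|_{12}$. Apply the
elementary inequality
\[
 \sup_\I|G|\lesssim\lambda^{1/12}\bigl(\|G\|_{L^{12}(\I)}
   +\lambda^{-1}\|G'\|_{L^{12}(\I)}\bigr)
\]
in $t$ and then in $s$. The result is
\[
 \|\M^c_\lambda f\|_{L^{12}(Q)}
 \lesssim\lambda^{-1/12+\varepsilon}\|f\|_{12}.
\]
Now use Marcinkiewicz interpolation, with Proposition~\ref{prop:weak} if
$3<r<12$ and with the trivial $L^\infty$ bound if $r>12$. For small
$\varepsilon$ this gives
$\|\M^c_\lambda f\|_{L^r(Q)}\lesssim\lambda^{-\kappa}\|f\|_r$ with
$0<\kappa<1$. By Section~\ref{sec:local}, the same bound holds on $\R^2$.
This proves Lemma~\ref{lem:diagonal} and completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:translated}.\qed

\end{document}
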